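\documentclass[12pt,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\DN}{\Delta N_{\rm eff}}
\numberwithin{equation}{section}

\begin{document}

\title{Two-Loop Dirac Neutrino Model with Two Dark Matter Components and Self-Diluted Dark Radiation from a Global $U(1)'$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-loop Dirac neutrino model with one global $U(1)'$ symmetry, broken to $Z_{12}$. The remnant keeps neutrinos Dirac and stabilizes two dark matter particles to all orders. The right-handed neutrinos and the Goldstone boson thermalize fully, yet the model lies far below the usual floor $\DN\simeq0.12$--$0.17$, which current data disfavor. One right-handed neutrino is heavy and decays through the diagram that generates the neutrino masses. It is therefore long-lived and dilutes the light states. We give a parameter set with TeV-scale dark matter and $\DN<0.01$. It fits neutrino oscillations and the relic density and obeys the nucleosynthesis, LZ and MEG~II bounds. Every singular value of its new Yukawa matrices exceeds the muon Yukawa coupling.
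\end{abstract}
\maketitle

\section{Introduction}

Experiments have not decided whether neutrinos are Dirac or Majorana particles, and they have not identified dark matter (DM). Radiative models connect the two questions by placing DM in the loop that generates the neutrino mass~\cite{Ma,GuFarzan}. Okada~\cite{Okada} proposed a two-loop Dirac model with a spontaneously broken global $U(1)'$, aiming at two-component DM and at a Goldstone boson (GB) contribution to $\DN$. Later work gave further two-loop models and classifications~\cite{BMPV,Wang,Saad,CCPS,Jana}. It also showed that a single $U(1)$ can protect both Diracness and DM~\cite{Bonilla}, and obtained multicomponent DM at one loop~\cite{multi}.

These models now face a common difficulty. Loop suppression is meant to allow sizable couplings, but sizable couplings thermalize the right-handed neutrinos. Decoupling from the full standard model (SM) plasma leaves $\DN=0.047$ for each of them and $0.027$ for a GB. The total is $0.17$ for three neutrinos and $0.12$ for two~\cite{AH,Diracon}. The present limit is~\cite{GH}
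\be
\DN<0.107\quad(95\%\ {\rm C.L.}).\label{limit}
\ee
Known remedies are feeble couplings~\cite{Luo,Diracon}, a low reheating temperature, or an added decaying species whose width and abundance are inputs~\cite{Biswas}.

The model of Ref.~\cite{Okada} has two specific problems. First, apart from the right-handed neutrinos $N_R$ and the GB it has $126.25$ effective degrees of freedom. Thermalization followed by adiabatic expansion thus gives $\DN\ge(3+4/7)(10.75/126.25)^{4/3}=0.134$ for any spectrum. Second, its DM candidate $\chi_1$ is unstable, since $\chi_1^*\Sigma^*N_RN_R$ is invariant for every choice of its charges. A one-loop triangle generates the coupling
\be
g_{\chi_1NN}\sim\frac{y_{\chi_1}y_{\chi_2}^2}{192\pi^2}\,\frac{m^2_{\chi_{2R}}-m^2_{\chi_{2I}}}{M_S^2}
\ee
for comparable masses, in the notation of that paper. For its typical parameters the lifetime is of order $10^{-10}$~s.

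Here we solve both problems with new charges and one more Weyl fermion. The charges leave a $Z_4$ that protects two DM particles. The extra fermion makes one $N_R$ heavy. Its abundance is then fixed by thermal equilibrium, and its width by the third column of the two-loop mass matrix. Its late decay reduces $\DN$ below even the value for a single thermal scalar. To our knowledge this is the first radiative Dirac model that removes its own dark radiation in this way.

Several ingredients are borrowed. The loop topology is that of Ref.~\cite{Okada}. Fermion and scalar DM with a $Z_4$ symmetry was studied in Refs.~\cite{Z4}. Entropy production by decays goes back to Ref.~\cite{ST}, and heavy neutrinos were used to dilute keV DM in Refs.~\cite{dilute}.

Section~II presents the model and the neutrino masses. Section~III treats dilution, DM and $\DN$, and Sec.~IV concludes. All numbers are evaluations of the analytic formulas displayed.

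\section{The Model}
\subsection{Model setup}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
Fermion & $L$ & $e^c$ & $S$ & $S'$ & $N^c$ & $n$\\\hline\hline
$(SU(2)_L,U(1)_Y)$ & $(\bm2,-1/2)$ & $(\bm1,1)$ & $(\bm1,0)$ & $(\bm1,0)$ & $(\bm1,0)$ & $(\bm1,0)$\\\hline
$U(1)'$ & $-4$ & $4$ & $3$ & $-3$ & $-8$ & $8$\\\hline
$Z_4$ & $0$ & $0$ & $3$ & $1$ & $0$ & $0$\\\hline
\end{tabular}
\caption{Left-handed Weyl fermions. There is one $n$ and three copies of each other field. Quarks are neutral under $U(1)'$.}\label{t1}
\end{table}
\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}\hline
Scalar & $\Phi$ & $\eta$ & $\chi_1$ & $\chi_2$ & $\Sigma$\\\hline\hline
$(SU(2)_L,U(1)_Y)$ & $(\bm2,1/2)$ & $(\bm2,1/2)$ & $(\bm1,0)$ & $(\bm1,0)$ & $(\bm1,0)$\\\hline
$U(1)'$ & $0$ & $1$ & $6$ & $5$ & $12$\\\hline
$Z_4$ & $0$ & $1$ & $2$ & $1$ & $0$\\\hline
\end{tabular}
\caption{Scalars.}\label{t2}
\end{table}

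Tables~\ref{t1} and~\ref{t2} list the fields. Besides the SM Yukawa terms, the renormalizable interactions are
\begin{align}
-{\cal L}_Y={}&(y_\eta)_{\alpha a}L_\alpha\eta S_a+(y_2)_{ai}\chi_2S_aN^c_i+(y_2')_a\chi_2^*S'_an
+\tfrac12(y_1)_{ab}\chi_1S'_aS'_b\nn\\
&+\tfrac12(y_1')_{ab}\chi_1^*S_aS_b+M_aS_aS'_a+M_N\,nN^c_3+{\rm h.c.},\\
{\cal V}={}&\sum_X\mu_X^2|X|^2+\sum_{X\le X'}\lambda_{XX'}|X|^2|X'|^2+\lambda_4|\Phi^\dag\eta|^2\nn\\
&+\left[\lambda_0(\eta^\dag\Phi)\chi_1\chi_2^*+\tfrac12\mu\,\Sigma\chi_1^{*2}+{\rm h.c.}\right].
\end{align}
Here $X$ runs over the five scalars, $\lambda_0$ and $\mu$ are made positive by rephasing, and $N_3^c$ is by definition the combination that pairs with $n$.

No allowed term is omitted. Bilinears of singlet fermions have charges $0,\pm5,\pm6,\pm11,\pm16$, and no scalar compensates the last two. The product of $L$ and a singlet fermion has charge $-12,-7,-1$ or $4$, and a doublet compensates only $-1$. The only product of at most two singlet scalars with charge $1$ is $\chi_1\chi_2^*$. Finally, $5a+6b+12c=0$ with $0<|a|+|b|+|c|\le4$ gives only the $\mu$ term.

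We take $\langle\Phi^0\rangle=v/\sqrt2$ with $v=246$~GeV and $\Sigma=(v'+\sigma)e^{iG/v'}/\sqrt2$, where $G$ is the GB. The other scalars have no expectation value. The field $\chi_1=(\chi_R+i\chi_I)/\sqrt2$ splits by
\be
\Delta\equiv m_R^2-m_I^2=\sqrt2\,\mu v'.
\ee
We neglect the small splitting inside $\eta$.

{\it Remnant symmetry}: The unbroken group is $Z_{12}=Z_3\times Z_4$. Electroweak instantons change the $U(1)'$ charge by $12$ and so respect it. The following statements use only this group, so they also hold with $U(1)'$-invariant operators of any dimension.
\begin{enumerate}
\item The $Z_3$ charge is $2$ for $L$ and $n$, and $1$ for $N^c$. Their Majorana masses vanish. Four neutral fields pair with three, so one neutrino is exactly massless.
\item The lightest particle of odd $Z_4$ charge is stable. We take it to be the Dirac fermion $S_1$.
\item A state of $Z_4$ charge $2$ contains $\chi_I$, $\chi_R$ or at least two odd particles. Hence $\chi_I$ is also stable if $m_I<2M_1$.
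\item The heavy Dirac fermion $N=(n,N_3^{c\dag})$ is $Z_4$ neutral. It cannot decay into DM if $M_N<2\min(m_I,M_1)$.
\end{enumerate}

\subsection{Neutrino mass matrix}

{\it Loop order}: For $\lambda_0=0$ the transformation $N^c\to e^{i\theta}N^c$, $(n,\chi_2)\to e^{-i\theta}(n,\chi_2)$ is an unbroken symmetry. Every diagram for the mass term $\nu_\alpha m_{\alpha i}N^c_i$ therefore contains a $\lambda_0$ vertex. Consider the subgraph of $Z_4$-charged lines. It has no external legs, each of its vertices has degree at least two, and the $\lambda_0$ vertex has degree three. It thus has more lines than vertices, and so at least two loops.

At two loops there is exactly one more vertex of degree three, which must be $y_1$ or $y_1'^*$. Three paths join it to the $\lambda_0$ vertex: an $S$--$\eta$ path that emits $\nu$, an $S$--$\chi_2$ path that emits $N^c$, and a $\chi_1$ line. In Euclidean space the last is
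\be
\langle\chi_1\chi_1\rangle=-\frac{\Delta/2}{(p^2+m_R^2)(p^2+m_I^2)} .
\ee
The $y_1$ vertex selects the mass terms of both $S$ propagators and the $y_1'^*$ vertex their momentum terms. With $p=k+q$ and $\int_k=\int d^4k/(2\pi)^4$,
\begin{align}
m_{\alpha i}=\frac{\lambda_0v\Delta}{2\sqrt2}\sum_{a,b}\int_k\!\int_q&
\frac{(y_\eta)_{\alpha a}\left[(y_1)_{ab}M_aM_b+(y_1'^*)_{ab}\,k\cdot q\right](y_2)_{bi}}
{(k^2+M_a^2)(k^2+m_\eta^2)(q^2+M_b^2)(q^2+m_{\chi_2}^2)}\nn\\
&\times\frac1{(p^2+m_R^2)(p^2+m_I^2)} .
\end{align}
The integral and its subintegrals converge.

{\it Loop functions}: The Fourier transform of $1/[(k^2+m^2)(k^2+m'^2)]$ is
\begin{align}
P(r;m,m')&=\frac{mK_1(mr)-m'K_1(m'r)}{4\pi^2r\,(m'^2-m^2)}\nn\\
&=\int_0^1\!du\int_0^\infty\!\frac{dt}{16\pi^2t}\,e^{-r^2/4t-t[um^2+(1-u)m'^2]},\label{P}
\end{align}
where $K_j$ are modified Bessel functions. Put $A_a=P(r;M_a,m_\eta)$, $B_b=P(r;M_b,m_{\chi_2})$ and $C=P(r;m_R,m_I)$. Then
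\begin{gather}
m_{\alpha i}=\kappa\sum_{a,b}(y_\eta)_{\alpha a}\left[(y_1)_{ab}I_{ab}-(y_1'^*)_{ab}W_{ab}\right](y_2)_{bi},\qquad
\kappa=\frac{\lambda_0v\Delta}{2\sqrt2(16\pi^2)^2m_{\chi_2}^2},\label{mass}\\
\{I_{ab},W_{ab}\}=(16\pi^2)^2m_{\chi_2}^2\int_0^\infty\!2\pi^2r^3dr\,\{M_aM_bA_aB_b,\ \partial_rA_a\,\partial_rB_b\}\,C .
\end{gather}
By the second form of Eq.~(\ref{P}), $P$ and $-\partial_rP$ are positive and decrease with each mass. So $W_{ab}$ and $I_{ab}/(M_aM_b)$ are positive. At fixed $m_{\chi_2}$ they lie between their values when all other masses are set to the largest and to the smallest one.

It remains to evaluate them for a common mass $m$, with $\Lambda=m_{\chi_2}/m\gg1$. In units $m=1$ we have $A=C=K_0/8\pi^2$. Let $g(x)=x^2K_2(x)$, so that $g'=-x^2K_1$. Integration by parts gives
\begin{align}
(1-\Lambda^{-2})W&=2\int_0^\infty\!dr\,K_0K_1\,[g(r)-g(\Lambda r)]\nn\\
&=\int_0^\infty\!dx\,x^2K_1(x)\left[K_0^2(x/\Lambda)-K_0^2(x)\right].
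\end{align}
In the first term we insert $K_0(z)\simeq\ln(2/z)-\gamma_E$ and differentiate the identity $\int_0^\infty x^{2+s}K_1dx=2^{1+s}\Gamma(1+\frac s2)\Gamma(2+\frac s2)$ at $s=0$. The second term is $c_0=\frac23\int_0^\infty xK_0^3dx=0.391$~\cite{Bessel}. With $\ell=\ln\Lambda^2$, and up to terms of order $\ell^2/\Lambda^2$,
\be
W=\tfrac12\ell^2-\ell+\frac{\pi^2}6-c_0,\qquad I=2c_0.\label{W}
\ee

Up to corrections suppressed by $m_{\alpha i}/M_N$, the first two columns of $m_{\alpha i}$ form the light mass matrix. The third column is the coupling of $N$, and we define
\be
m_D^2=\sum_\alpha|m_{\alpha3}|^2 .
\ee
Oscillation data do not fix $m_D$, but it carries the same factor $\kappa$ as the light masses.

{\it Parameter set}: We use
\begin{gather}
m_I=1.2,\quad M_1=1.5,\quad M_N=2,\quad m_\eta=2.3,\quad m_R=M_2=M_3=2.5\quad({\rm in\ TeV}),\nn\\
m_{\chi_2}=v'=100\ {\rm TeV},\quad\lambda_0=0.1,\quad\lambda_{\Phi\chi_1}=0.014,\quad\|y_2'\|=10^{-3},\nn\\
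y_\eta=0.3\,(U_2^*,U_3^*,U_1^*),\qquad y_1=y_1'={\rm diag}(f_a)={\rm diag}(0.007,0.04,0.24),\label{BP}
\end{gather}
where $U_k$ are the columns of the lepton mixing matrix and $\|\cdot\|$ is the operator norm. We set $\lambda_{\Phi\Phi}=0.13$, the other self-couplings to $0.5$, and the remaining quartic couplings to $0.01$.\footnote{The assumed vacuum is then the global tree-level minimum. Use $2|\Phi||\chi_2||\eta||\chi_1|\le|\Phi|^2|\chi_2|^2+|\eta|^2|\chi_1|^2$ and $\sqrt2v'|\Sigma|\le|\Sigma|^2+v'^2/2$. These bound ${\cal V}-\langle{\cal V}\rangle$ from below by positive mass terms plus a diagonally dominant quadratic form in $|X|^2-|\langle X\rangle|^2$.}

This gives $\kappa=168$~eV. Equation~(\ref{W}) at $m=2.5$ and $1.2$~TeV gives $21<W_{aa}<32$ and $0<I_{aa}<3.4$, so $w_a\equiv W_{aa}-I_{aa}$ lies between $17$ and $32$. Now choose $y_2$ diagonal, with
\be
(y_2)_{aa}=-\frac{\hat m_a}{0.3\,\kappa f_aw_a},\qquad\hat m=(0.0087,\ 0.050,\ 0.3)\ {\rm eV}.
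\ee
Equation~(\ref{mass}) then reproduces $U$ and both measured mass splittings in normal ordering. It gives $m_D=0.3$~eV, so that $m_D/m_{\nu_3}\simeq m_{\nu_3}/m_{\nu_2}$. The smallest Yukawa couplings obey
\be
7\times10^{-4}<|(y_2)_{aa}|<1.5\times10^{-3},\label{y2}
\ee
to be compared with $6\times10^{-4}$ for the muon.

{\it Lepton flavor violation}: Exchange of $\eta^\pm$ gives~\cite{MR}
\begin{gather}
{\rm Br}(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2m_\eta^4}\Big|\sum_a(y_\eta)_{\mu a}(y_\eta^*)_{ea}F(M_a^2/m_\eta^2)\Big|^2,\\
F(x)=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4}.\nn
\end{gather}
For Eq.~(\ref{BP}), $F=0.111$ for $S_1$ and $0.078$ for $S_{2,3}$. By unitarity the sum has modulus at most $0.09\times0.033/2$. Hence ${\rm Br}<7\times10^{-14}$, below the MEG~II limit $1.5\times10^{-13}$~\cite{MEG}. The GB couples to charged leptons only at two loops. Its coupling to electrons is of order $\|y_\eta\|^2\|y_1\|^2m_e/[(16\pi^2)^2v']\sim10^{-15}$, below the stellar bound $2.1\times10^{-13}$~\cite{Diracon}.

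\section{Dark Matter and Dark Radiation}

We assume a radiation-dominated universe that starts above $T=m_{\chi_2}$. The light right-handed neutrinos, made of $N^c_{1,2}$, are denoted by $\nu_R$. The reduced Planck mass is $M_P=2.435\times10^{18}$~GeV.

\subsection{Long-lived fermion $N$}

{\it Abundance}: The states $N^c_i$ and $n$ exchange energy with the plasma through decays and inverse decays of $\chi_2$. With Boltzmann statistics, a mode of momentum $p$ and coupling $y$ relaxes at the rate
\be
\gamma(p)=\frac{y^2m_{\chi_2}^2T}{16\pi p^2}\,e^{-m_{\chi_2}^2/4pT}.
\ee
For $p=3T$, $y=10^{-3}$ and $z=m_{\chi_2}/T$, this is $\gamma/H\simeq1.4\times10^4z^3e^{-z^2/12}$. All these states thermalize, and they decouple at $z\simeq14.5$, or $T\simeq7$~TeV. Off-shell $\chi_2$ exchange has a rate at most of order $y^2(y^2+\lambda_0^2/16\pi^2)T^5/m_{\chi_2}^4$. This is already below $H$ at that time and falls faster than $H$.

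Since $M_N^2/2pT\simeq0.01$ at decoupling, $N$ is still relativistic. The yield of $N$ plus $\bar N$, relative to the entropy of the visible plasma, is
\be
Y_N=\frac{135\,\zeta(3)}{2\pi^4g_d}\simeq6.7\times10^{-3},
\ee
where $g_d\simeq124$ counts the SM, $\eta$, $\chi_1$ and $S$. It is insensitive to the couplings.

{\it Lifetime}: Equation~(\ref{mass}) corresponds to the vertex $(\sqrt2m_{\alpha3}/v)L_\alpha\Phi N^c_3$. The momentum of $\Phi$ can be routed through the $\chi_2$ line, so the on-shell vertex differs from this value only by inverse powers of $m_{\chi_2}^2$. For $M_N\gg v$,
\be
\Gamma\equiv\Gamma(N\to L\Phi)=\frac{m_D^2M_N}{8\pi v^2}.
\ee
Defining $T_{\rm RH}$ by $\Gamma=3H$ with $g_0=10.75$ degrees of freedom, we obtain
\be
T_{\rm RH}=9.4\ {\rm MeV}\,\Big(\frac{m_D}{0.3\ {\rm eV}}\Big)\Big(\frac{M_N}{2\ {\rm TeV}}\Big)^{1/2}.\label{TRH}
\ee
A sub-eV Dirac mass thus makes a TeV fermion decay shortly before nucleosynthesis. Our value exceeds the limit $5.96$~MeV from cosmological data~\cite{Barbieri} and the limits of $2$--$5$~MeV for hadronic decays~\cite{Hasegawa}.

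{\it Dilution}: We bound the entropy production without assuming sudden decay. Set $t=0$ at $T=10$~GeV. By then $N$ is nonrelativistic and $G$ has decoupled, because $\chi_R$ has disappeared and $\sigma$ is heavy. Write $\rho_Na^3=Ee^{-\Gamma t}$, and let $b$ be the fraction of the decay energy carried by $\nu_R$ and $G$. The comoving visible entropy ${\cal S}=(2\pi^2/45)g_sT^3a^3$ and the dark radiation density $\rho_d$ obey
\be
T\dot{\cal S}=(1-b)\Gamma Ee^{-\Gamma t},\qquad\frac{d(\rho_da^4)}{dt}=b\,\Gamma E\,a\,e^{-\Gamma t}.\label{evol}
\ee
The decays end before the active neutrinos decouple ($\Gamma t\simeq30$ at $T=2$~MeV), so $g_s\ge g_0$ throughout. Define
\be
R=\frac34\Big(\frac{45}{2\pi^2g_0}\Big)^{1/3}{\cal S}^{4/3},\qquad J=\int_0^\infty\!dt\,\Gamma E\,a\,e^{-\Gamma t}.
\ee
At the end $R$ equals $\rho_{\rm SM}a^4$. The first of Eqs.~(\ref{evol}) reads $\dot R=(g_s/g_0)^{1/3}(1-b)\Gamma Eae^{-\Gamma t}$, so
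\be
R_f\ge R_i+(1-b)J.\label{R}
\ee
Integrating $3M_P^2H^2\ge\rho_N$ gives $a^{3/2}\ge\sqrt{3E}\,(1-e^{-\Gamma t/2})/(\Gamma M_P)$. Since $2\int_0^1u(1-u)^{2/3}du=9/20$, it follows that $J\ge\frac9{20}E\,(3E/\Gamma^2M_P^2)^{1/3}$. With $E/{\cal S}_i=M_NY_N$, the dilution factor $D={\cal S}_f/{\cal S}_i$ satisfies
\be
D^{4/3}\ge1+\frac35(1-b)\Big(\frac{2\pi^2g_0}{15}\Big)^{1/3}\Big(\frac{M_NY_N}{\sqrt{\Gamma M_P}}\Big)^{4/3}.
\ee
For small $b$ this implies
\be
D\ge1.0\times10^3\,\Big(\frac{0.3\ {\rm eV}}{m_D}\Big)\Big(\frac{M_N}{2\ {\rm TeV}}\Big)^{1/2}.\label{D}
\ee
The result of Ref.~\cite{ST}, $D\simeq0.82\,g_0^{1/4}M_NY_N/\sqrt{\Gamma M_P}\simeq1.2\times10^3$, is close to this bound. We use it for the relic density.

\subsection{Two-component dark matter}

{\it Relic density}: The leading $s$-wave cross sections are~\cite{BB,Cline}
\begin{align}
\sigma v_{\rm rel}(S_1\bar S_1\to L\bar L)&=\frac{(y_\eta^\dag y_\eta)_{11}^2M_1^2}{16\pi(M_1^2+m_\eta^2)^2}=6.4\times10^{-12}\ {\rm GeV}^{-2},\\
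\sigma v_{\rm rel}(\chi_I\chi_I\to\Phi^\dag\Phi)&=\frac{\lambda_{\Phi\chi_1}^2}{16\pi m_I^2}=2.7\times10^{-12}\ {\rm GeV}^{-2}.
\end{align}
Conversion and semi-annihilation involve the small coupling $f_1$. The largest such process is $S_1\chi_I\to\eta L$, of order $f_1^2\|y_\eta\|^2/[16\pi(M_1+m_I)^2]\sim10^{-14}$~GeV$^{-2}$. GB final states are suppressed by $v'$. The other dark particles are at least $50\%$ heavier than both DM particles, so coannihilation is negligible. The two Boltzmann equations therefore decouple.

During freeze-out $N$ multiplies $H$ by $(1+T_{\rm eq}/T)^{1/2}$, where $T_{\rm eq}=\frac43M_NY_N=18$~GeV. The usual annihilation integral $\int_0^{T_f}dT$ becomes
\be
\int_0^{T_f}\!\frac{dT}{\sqrt{1+T_{\rm eq}/T}}=T_f\,\varphi,\qquad\varphi=\sqrt{1+u}-u\,{\rm arcsinh}\frac1{\sqrt u},\quad u=\frac{T_{\rm eq}}{T_f}.
\ee
The standard freeze-out approximation~\cite{KT} then gives
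\be
\Omega h^2\simeq\frac{8.8\times10^{-11}\ {\rm GeV}^{-2}\;k\,x_f}{\sqrt{g_*}\;\sigma v_{\rm rel}\;\varphi\,D},\qquad x_f=\frac{m}{T_f}=\ln\xi-\tfrac12\ln\ln\xi .
\ee
Here $\xi=0.19\,kM_Pm\,\sigma v_{\rm rel}/\sqrt{g_*}$ and $g_*\simeq100$, with $k=2$ for $S_1$ and $k=1$ for $\chi_I$. We find $(x_f,\varphi)=(19.1,0.77)$ and $(17.4,0.75)$, respectively, and
\be
\Omega_{S_1}h^2\simeq0.06,\qquad\Omega_{\chi_I}h^2\simeq0.06 .
\ee
The sum is the observed value. We expect an accuracy of about $20\%$. Such an error is absorbed by changing $y_\eta$ by $5\%$ and $\lambda_{\Phi\chi_1}$ by $10\%$.

{\it Direct detection}: Higgs exchange gives~\cite{Cline}
\be
\sigma_p(\chi_I)=\frac{\lambda_{\Phi\chi_1}^2f_p^2m_p^4}{4\pi m_h^4m_I^2}=1.2\times10^{-48}\ {\rm cm}^2
\ee
for $f_p=0.3$. The LZ limit at this mass is a few times $10^{-47}$~cm$^2$~\cite{LZ}. Without dilution the same abundance would need a cross section about $D$ times larger, which is excluded. The fermion scatters through a one-loop magnetic moment of order $e\|y_\eta\|^2M_1/(64\pi^2m_\eta^2)\sim4\times10^{-11}\mu_B$~\cite{BB}. This is ten times below the PandaX limit even at the most sensitive DM mass~\cite{PandaX}.

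\subsection{$\DN$}

{\it General bound}: At $g_s=g_0$ one has $\DN=\frac{43}7\rho_d/\rho_{\rm SM}$. Equation~(\ref{evol}) gives $(\rho_da^4)_f=(\rho_da^4)_i+bJ$. At $t=0$ the two $\nu_R$ and $G$ are no hotter than the plasma, so $\frac{43}7(\rho_da^4)_i/R_i\le2+\frac47$. Using $R_f=D^{4/3}R_i$ and Eq.~(\ref{R}),
\be
\DN\le\frac{18}7D^{-4/3}+\frac{43}7\,\frac b{1-b}.\label{master}
\ee
The second term is known as an estimate for decay products~\cite{NZ}. By Eq.~(\ref{D}) the first is below $3\times10^{-4}$.

The essential point is to show that $b$ is small. The visible decay occurs at two loops, whereas $N$ can decay into $\nu_R$ at one loop. There is no tree-level decay, by $Z_4$. At one loop $N$ attaches to an $S$--$\chi_2$ loop, which must also emit a $\nu_R$. The two-point terms are absorbed in the definition of $N$, and both loop fields are gauge singlets. Apart from $\sigma$ exchange, $G$ couples only to $\chi_1$. The leading operators therefore contain an additional $L^\dag L$, $\Phi^\dag\Phi$ or $N^{c\dag}N^c$.

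{\it $N\to\nu_RL\bar L$}: A box diagram generates $c_{j\alpha\beta}(N_j^{c\dag}\bar\sigma^\mu N_3^c)(L_\beta^\dag\bar\sigma_\mu L_\alpha)$ with $j=1,2$. Up to a sign,
\be
c_{j\alpha\beta}=\frac14\int_k\frac{k^2\,(y_\eta{\cal G}y_2^*)_{\alpha j}\,(y_\eta^*{\cal G}y_2)_{\beta3}}{(k^2+m_\eta^2)(k^2+m_{\chi_2}^2)},\qquad{\cal G}={\rm diag}\frac1{k^2+M_a^2}.
\ee
Since $\|{\cal G}\|\le1/k^2$, any flavor structure satisfies
\be
\sum|c_{j\alpha\beta}|^2\le2\bar c^{\,2},\qquad\bar c=\frac{\|y_\eta\|^2\|y_2\|^2}{64\pi^2}\,\frac{\ln(m_{\chi_2}^2/m_\eta^2)}{m_{\chi_2}^2-m_\eta^2}.
\ee
External momenta and $y_2'$ add only terms without the large logarithm. As in muon decay, each $SU(2)_L$ component has width $|c|^2M_N^5/1536\pi^3$. With Eq.~(\ref{y2}),
\be
{\rm Br}(N\to\nu_RL\bar L)\le\frac{\bar c^{\,2}M_N^4v^2}{48\pi^2m_D^2}<1.4\times10^{-3}.
\ee
The box for $N\to3\nu_R$ has $y_2$ in place of $y_\eta$ and is negligible.

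{\it $N\to\nu_R+{}$Higgs}: Attaching $\lambda_{\Phi\chi_2}$ to the loop gives $d_j\,nN_j^c\,\Phi^\dag\Phi$ with
\be
d_j=\lambda_{\Phi\chi_2}\sum_a\int_k\frac{(y_2')_aM_a(y_2)_{aj}}{(k^2+M_a^2)(k^2+m_{\chi_2}^2)^2},\qquad
\|d\|\le\frac{\lambda_{\Phi\chi_2}\|y_2'\|\|y_2\|M_3}{16\pi^2m_{\chi_2}^2}.
\ee
The two- and three-body modes add up to
\be
{\rm Br}\simeq\frac{\|d\|^2v^2}{4m_D^2}\Big(v^2+\frac{M_N^2}{24\pi^2}\Big)<10^{-5}.
\ee
The amplitude for $\nu_RGG$ through $\sigma$ is further suppressed by $M_N^2/m_\sigma^2$.

{\it Two-loop modes}: The main vertex is proportional to $\Sigma$, so it also emits a GB, with ${\rm Br}\sim v^2/4v'^2+M_N^2/48\pi^2v'^2\sim2\times10^{-6}$. The decays into $\nu_RG$, $\nu_R\gamma$ and $\nu_RZ$ start at two loops. They share the loop factor and the $1/m_{\chi_2}^2$ of the main decay and need one more power of $y_2$ or $y_2'$. We have estimated them by power counting only. The largest is the dipole transition, with relative amplitude of order $g'\|y_2\|\|y_\eta\|/(\lambda_0f_3)\lesssim10^{-2}$, where $g'$ is the hypercharge coupling. Its branching ratio is thus $\lesssim10^{-4}$.

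{\it Result}: A massless decay product carries at most half the energy. The calculated modes give $b\lesssim7\times10^{-4}$, and we take $b<10^{-3}$ to allow for the others. Equation~(\ref{master}) then gives $3\times10^{-4}+6.2\times10^{-3}$, so that
\be
\DN<0.01 .
\ee
This is ten times below the limit~(\ref{limit}), and below the value $0.027$ of a single thermal scalar. The limit would still hold if $b$ were fifteen times larger. Only norms of the Yukawa matrices entered the bounds on $b$, so no flavor cancellation is involved.

\section{Conclusions}

We have built a two-loop Dirac neutrino model in which one global $U(1)'$ forbids the lower-order masses, protects Diracness and stabilizes two DM particles. It contains one more Weyl fermion than the model of Ref.~\cite{Okada}. The loop that makes neutrinos light also makes the third right-handed neutrino long-lived. Its decay lowers $\DN$ from at least $0.134$ in that model to less than $0.01$, with all states once in equilibrium. The same decay reconciles the scalar DM component with LZ.

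The symmetry statements hold to all orders. The cosmological numbers rest on leading-order rates and the analytic freeze-out approximation. Inequalities~(\ref{D}) and~(\ref{master}) depend only on $\Gamma$, $Y_N$ and $b$, so they can be applied to other Dirac models extended by the term $M_NnN_3^c$.

The model predicts one massless neutrino, hence $\sum m_\nu=0.059$~eV in normal ordering, and no neutrinoless double beta decay. It has two costs. The scalars $\chi_2$ and $\sigma$ lie near $100$~TeV, and we have not explained their separation from the weak scale. The baryon asymmetry must be generated separately and must initially be $D$ times its present value.

\end{document}
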